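\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IE}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Clop}{\operatorname{Clop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Universal minimal flows of countable semigroups]{On universal minimal flows of countable semigroups and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 06E05, 03E50, 54D80, 54G05}
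\keywords{Universal minimal flow, minimal left ideal, Cohen algebra, skeletal map, Continuum Hypothesis}

\begin{document}

\begin{abstract}
The {\em universal minimal flow} $M(S)$ of a discrete semigroup $S$ is a minimal left ideal of $\beta S$. Balcar and Fran\v ek proved that for countable $S$ the algebra $B(S)$ of clopen subsets of $M(S)$ is atomic or semi-Cohen. We prove that ``semi-Cohen'' can be replaced here by ``Cohen'' if and only if the Continuum Hypothesis holds. In that case $M(S)$ is finite, or homeomorphic to $\beta\w$, or homeomorphic to the absolute of the Cantor cube $2^{\cc}$. Otherwise $B(S)$ need not even be weakly homogeneous. In ZFC we prove that for countable $S$ the algebra $B(S)$ is either atomic or a complete subalgebra of the Cohen algebra $\IC_\cc$ of uniform density $\cc$. In the second case it is isomorphic to $\IC_\cc$ if $S$ is left cancellative. This extends a theorem of Glasner, Tsankov, Weiss and Zucker on countable groups.
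\end{abstract}
\maketitle

\section{Introduction}

This paper is devoted to the problem of identifying the phase spaces of universal minimal flows of countable semigroups. All semigroups are discrete and non-empty, and all compacta are Hausdorff. We write $\cc$ for $2^{\aleph_0}$ and CH for the Continuum Hypothesis $\cc=\aleph_1$.

Let $S$ be a semigroup. An {\em $S$-flow} is a non-empty compactum $X$ with a left action of $S$ by continuous maps. It is {\em minimal} if every orbit $Sx$ is dense in $X$. Up to isomorphism there is exactly one minimal $S$-flow $M(S)$ that admits a continuous equivariant map onto every minimal $S$-flow. It can be realized as any minimal left ideal of the Stone--\v Cech compactification $\beta S$. The space $M(S)$ is extremally disconnected, so it is determined by the complete Boolean algebra $B(S)=\Clop(M(S))$ of its clopen subsets, see \cite{BF}, \cite{HS}.

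Our statements use some terminology from the theory of Boolean algebras. For an infinite cardinal $\kappa$ let $\IC_\kappa$ be the completion of the free Boolean algebra on $\kappa$ generators. Its Stone space is the absolute (or Gleason cover) of the Cantor cube $2^\kappa$. The {\em density} of a Boolean algebra is the $\pi$-weight of its Stone space. We say that a complete Boolean algebra $B$
\begin{itemize}
\item has {\em uniform density} $\kappa$ if the algebra $B|b=\{a\in B:a\le b\}$ has density $\kappa$ for every non-zero $b\in B$;
\item is {\em Cohen} if $B\cong\IC_\kappa$ for some $\kappa$;
\item is {\em semi-Cohen} if it has uniform density and its countable regular subalgebras contain a closed unbounded subset of $[B]^\w$, see \cite{BJZ};
\item is {\em weakly homogeneous} if for any non-zero $a,b\in B$ there are non-zero $a'\le a$ and $b'\le b$ with $B|a'\cong B|b'$.
\end{itemize}

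For groups the problem has been solved. Balcar and B\l aszczyk \cite{BB} proved that the algebra $B(G)$ of a countably infinite group $G$ is Cohen, see also \cite{Ba}. Its density was found by Turek \cite{Tu} for abelian groups and by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ} in general.

\begin{theorem}[Balcar--B\l aszczyk, Glasner--Tsankov--Weiss--Zucker]\label{t:groups}
For every countably infinite group $G$ we have $B(G)\cong\IC_\cc$.
\end{theorem}

Semigroups were studied by Balcar and Fran\v ek \cite{BF} in 1997. They proved that $B(S)$ is atomic or atomless, and that it is weakly homogeneous if $S$ has a minimal left ideal. For a class of semigroups including the commutative and the inverse ones, they showed that $B(S)$ is the algebra of a group. For a general countable semigroup they proved that $B(S)$ is semi-Cohen if it is atomless. The atomic case was later analysed by Hindman and Strauss \cite{HS2}.

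These results leave open whether the atomless algebras $B(S)$ of countable semigroups are Cohen, what their density is, and whether they are always weakly homogeneous. We answer all three questions.

\begin{theorem}\label{t:CH}
The following statements are equivalent:
\begin{enumerate}
\item The Continuum Hypothesis holds.
\item For every countable semigroup $S$ the space $M(S)$ is finite, or homeomorphic to $\beta\w$, or homeomorphic to the absolute of $2^\cc$.
\item For every countable semigroup $S$ the algebra $B(S)$ is atomic or Cohen.
\item For every countable semigroup $S$ the algebra $B(S)$ is weakly homogeneous.
\end{enumerate}
\end{theorem}

The positive part of this equivalence rests on the following theorem of ZFC.

\begin{theorem}\label{t:ZFC}
Let $S$ be a countable semigroup such that $B(S)$ is not atomic. Then
\begin{enumerate}
\item $B(S)$ has uniform density $\cc$;
\item $B(S)\cong\IC_\cc$ if $S$ is left cancellative;
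\item in any case, $B(S)$ is isomorphic to a complete subalgebra of $\IC_\cc$.
\end{enumerate}
\end{theorem}

Statement (3) strengthens the theorem of Balcar and Fran\v ek. Indeed, atomless complete subalgebras of Cohen algebras are semi-Cohen if they have uniform density, while there are semi-Cohen algebras that embed completely into no Cohen algebra, see \cite[\S\S4,5]{BJZ}. Statements (1) and (2) extend Theorem~\ref{t:groups}. Their proofs do not use that theorem or the disjointness results from which it is derived in \cite{GTWZ}.

The negative part of Theorem~\ref{t:CH} is witnessed by two explicit semigroups.

\begin{theorem}\label{t:ex}
There are countable semigroups $S_1$ and $S_2$ such that $B(S_1)$ is atomless, $B(S_2)\cong B(S_1)\times\IC_\cc$, and $B(S_1)$ is not a Cohen algebra if $\cc>\aleph_1$.
\end{theorem}

\begin{remark}
The first complete subalgebras of $\IC_\kappa$, $\kappa\ge\aleph_2$, that have uniform density $\kappa$ and are not Cohen were found by Koppelberg and Shelah \cite{KS}. In the version given in \cite[\S5]{BJZ}, such an algebra adds $\aleph_2$ eventually different functions. The obstruction in $B(S_1)$ is of the same nature: it comes from a generic family of partial functions any two of which almost agree. The additional difficulty is that $M(S_1)$ is not explicitly known, so the obstruction must survive the passage from a concrete minimal flow to the universal one.
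\end{remark}

Sections~\ref{s:skel} and \ref{s:adm} contain preliminaries. Theorem~\ref{t:ZFC} is proved in Section~\ref{s:ZFC} by means of a colouring lemma from Section~\ref{s:col}. The semigroups $S_1,S_2$ are constructed in Sections~\ref{s:H} and \ref{s:R}, and Theorems~\ref{t:ex} and \ref{t:CH} are proved in Sections~\ref{s:ex} and \ref{s:CH}. Further examples and some questions are collected in Section~\ref{s:op}.

\section{Skeletal maps and regular subalgebras}\label{s:skel}

In this section we fix the notation and collect the known facts that will be used later.

For a Boolean algebra $B$ we put $B^+=B\setminus\{0\}$ and write $\langle E\rangle$ for the subalgebra generated by $E\subset B$. Elements $a,b$ {\em meet} if $a\wedge b\ne0$.

\begin{definition}
Let $A,A'$ be subalgebras of a Boolean algebra $B$.
\begin{itemize}
\item An element $a\in A^+$ is a {\em reduction} of $b\in B^+$ to $A$ if every $a'\in A^+$ with $a'\le a$ meets $b$.
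\item $A$ is {\em regular} in $B$ if every $b\in B^+$ has a reduction to $A$.
\item $A$ and $A'$ are {\em independent} if every element of $A^+$ meets every element of $(A')^+$.
\end{itemize}
\end{definition}

Note that if $b\le p\in A$, then every reduction of $b$ to $A$ lies below $p$. If $A$ and $B$ are complete, then $A$ is regular in $B$ if and only if it is a complete subalgebra of $B$.

A continuous map is {\em skeletal} if preimages of nowhere dense sets are nowhere dense. For a map between compacta this means that images of non-empty open sets have non-empty interior. Thus a subalgebra is regular if and only if the dual surjection of Stone spaces is skeletal.

The next theorem combines Theorems 3.2, 4.1, 4.2 and 4.8 of \cite{BJZ}. Its first two statements go back to Koppelberg \cite{Ko} and Bandlow.

\begin{theorem}\label{t:BJZ}
Let $B$ be a complete Boolean algebra of uniform density $\kappa\ge\aleph_0$.
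\begin{enumerate}
\item If there is a closed unbounded set $\mathcal C\subset[B]^\w$ consisting of regular subalgebras and such that $\langle A\cup A'\rangle\in\mathcal C$ for all $A,A'\in\mathcal C$, then $B\cong\IC_\kappa$.
\item If $B$ is a complete subalgebra of a Cohen algebra and $\kappa=\aleph_1$, then $B\cong\IC_\kappa$.
\item If $B$ is a complete subalgebra of a Cohen algebra, then $B$ has a complete subalgebra isomorphic to $\IC_\kappa$.
\end{enumerate}
\end{theorem}

By compactness, for every non-empty open subset $W$ of a minimal $S$-flow $X$ there is a finite set $F\subset S$ with $X=\bigcup_{s\in F}s^{-1}(W)$. The following consequence is standard for groups. For related results on semigroups, see \cite{DFLX}.

\begin{lemma}\label{l:factor}
Let $\pi:X\to Y$ be a continuous equivariant map between minimal $S$-flows. If $S$ acts on $Y$ by skeletal maps, then $\pi$ is skeletal.
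\end{lemma}

\begin{proof}
Assume that $N\subset Y$ is closed and nowhere dense but $\pi^{-1}(N)$ has non-empty interior. Then finitely many sets $s^{-1}(\pi^{-1}(N))=\pi^{-1}(s^{-1}(N))$ cover $X$. As $\pi$ is surjective, finitely many nowhere dense sets $s^{-1}(N)$ cover $Y$, which is impossible.
\end{proof}

The next lemma is a form of the dichotomy from \cite{BF}.

\begin{lemma}\label{l:uniform}
Let a countable semigroup $S$ act minimally on a compactum $X$ by skeletal maps. Then either the isolated points are dense in $X$, or there are none and all non-empty open subsets of $X$ have the same $\pi$-weight.
\end{lemma}

\begin{proof}
If $x$ is isolated, then so are all points of the dense set $Sx$. Suppose that there are no isolated points, and let $\mathcal P$ be a $\pi$-base of a non-empty open set $W$. Then $\mathcal P$ is infinite. For each non-empty open $O\subset X$ there is $s\in S$ with $W\cap s^{-1}(O)\neq\emptyset$, and then $s(P)\subset O$ for some $P\in\mathcal P$. So the interiors of the sets $s(P)$, where $s\in S$ and $P\in\mathcal P$, form a $\pi$-base of $X$ of size at most $|\mathcal P|$.
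\end{proof}

\section{Admissible maps of universal minimal flows}\label{s:adm}

In this section $S$ is a countable semigroup. We need a few standard facts on $\beta S$, see \cite{HS}. The operation of $S$ extends to an associative operation on $\beta S$ for which the maps $p\mapsto pq$, $q\in\beta S$, and $p\mapsto sp$, $s\in S$, are continuous. The minimal subflows of $\beta S$ are its minimal left ideals, and each of them is isomorphic to $M(S)$. Fix one of them and call it $M$. It contains an idempotent $e$, and $pe=p$ for all $p\in M$. Therefore
$$r:\beta S\to M,\quad r(p)=pe,$$
is a continuous equivariant retraction. In particular, $M$ is extremally disconnected and $|B(S)|\le\cc$. Since orbits are dense, $M$ is separable, and disjoint families in $B(S)$ are countable.

\begin{lemma}\label{l:open}
Every $s\in S$ acts on $M$ as an open map. If $S$ is left cancellative, then this map is injective.
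\end{lemma}

\begin{proof}
Both statements hold for the action of $s$ on $\beta S$, which is the Stone--\v Cech extension of a self-map of $S$. It remains to note that $s(W)=M\cap s(r^{-1}(W))$ for every $W\subset M$.
\end{proof}

For an arbitrary subset $E\subset M$ define the clopen set
$$\Phi(E)=M\cap\cl_{\beta S}\{x\in S:xe\in E\}.$$

\begin{lemma}\label{l:Phi}
The map $\Phi$ is a Boolean homomorphism from the power set of $M$ to $\Clop(M)$. It is the identity on $\Clop(M)$, and $\Phi(s^{-1}(E))=s^{-1}(\Phi(E))$ for all $s\in S$ and $E\subset M$.
\end{lemma}

\begin{proof}
Taking closures is a Boolean isomorphism from the power set of $S$ onto $\Clop(\beta S)$, and it commutes with preimages under left translations. This gives the first and the last assertions. If $E$ is clopen, then the closure of $\{x\in S:xe\in E\}$ is $r^{-1}(E)$, whose trace on $M$ is $E$.
\end{proof}

\begin{definition}
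A map $t:M\to M$ is {\em admissible} if it is continuous and open, and $\Phi(t^{-1}(E))=t^{-1}(\Phi(E))$ for all $E\subset M$.
\end{definition}

The identity and the elements of $S$ are admissible, and so are compositions of admissible maps. By Lemma~\ref{l:Phi}, admissible maps can be {\em glued}: a map is admissible if it agrees with some admissible map on each piece of a finite clopen partition of $M$.

\begin{lemma}\label{l:adm}
Let $t$ be an admissible map, $O\subset M$ a non-empty clopen set, and $E\subset M$.
\begin{enumerate}
\item There is an admissible map $h$ with $h(M)\subset O$.
\item If $t|O$ is injective, then its inverse $t(O)\to O$ extends to an admissible map.
\item If $E$ is a union of fibres of $t$, then so is $\Phi(E)$.
\item If $t$ is injective on $E$, then it is injective on $\Phi(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Finitely many clopen sets $s^{-1}(O)$, $s\in S$, cover $M$. Make them disjoint and glue the corresponding maps $s$.

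2. The set $t(O)$ is clopen. Extend $(t|O)^{-1}$ by the identity outside $t(O)$. The extension is continuous and open, and the preimage of $E$ under it is $t(E\cap O)\cup(E\setminus t(O))$. So it suffices to check that $\Phi(t(E\cap O))=t(\Phi(E)\cap O)$ for all $E$. The set $D=t(E\cap O)$ is characterized by the relations $D\subset t(O)$ and $t^{-1}(D)\cap O=E\cap O$. Applying $\Phi$, we get the same relations for $\Phi(D)$ and $\Phi(E)$.

3. If $E=t^{-1}(D)$, then $\Phi(E)=t^{-1}(\Phi(D))$.

4. Given distinct $x,y\in\Phi(E)$, take a clopen set $W$ with $x\in W$ and $y\notin W$. The sets $D=t(E\cap W)$ and $D'=t(E\setminus W)$ are disjoint, and hence so are $\Phi(D)$ and $\Phi(D')$. We have $x\in\Phi(E\cap W)\subset\Phi(t^{-1}(D))$, so $t(x)\in\Phi(D)$. In the same way $t(y)\in\Phi(D')$.
\end{proof}

\section{Colouring the fibres of admissible maps}\label{s:col}

We keep the notation of Section~\ref{s:adm} and assume in addition that $M$ has no isolated points.

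\begin{lemma}\label{l:fibres}
For any admissible maps $g_1,\dots,g_k$ and any $N\in\w$ there are an admissible map $t$ and a finite set $Q\subset M$ with the following property: whenever $Q=Q_1\cup\dots\cup Q_k$, some set $g_i(Q_i)$ has more than $N$ points in one fibre of $t$.
\end{lemma}

\begin{proof}
We distinguish two cases.

1) Some admissible map $t$ is injective on no non-empty open set. Assume that no finite set $Q$ works for this $t$. By the compactness of $\{1,\dots,k\}^M$, there is a partition $M=M_1\cup\dots\cup M_k$ such that each $g_i(M_i)$ has at most $N$ points in each fibre of $t$. Choose $i$ with $\Phi(M_i)\ne\emptyset$. Since $\Phi(M_i)\subset g_i^{-1}(\Phi(g_i(M_i)))$, the set $\Phi(g_i(M_i))$ is not empty. Write $g_i(M_i)$ as a union of $N$ sets on each of which $t$ is injective. One of them, say $E$, has $\Phi(E)\neq\emptyset$. By Lemma~\ref{l:adm}(4), $t$ is injective on the open set $\Phi(E)$, contrary to the choice of $t$.

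2) Every admissible map $g$ is injective on some non-empty open set. Such a set can then be found inside any given non-empty clopen set $O$. Indeed, take an admissible map $h$ with $h(M)\subset O$. If $gh$ is injective on an open set $W$, then $g$ is injective on the open set $h(W)\subset O$.

Put $L=kN+1$. The fibres of the open maps $g_i$ are nowhere dense, so we can successively choose $L$ points of $M$ on which every $g_i$ takes pairwise distinct values. These points have clopen neighbourhoods $O_1,\dots,O_L$ such that for every $i$ the sets $g_i(O_1),\dots,g_i(O_L)$ are pairwise disjoint. Choose admissible maps $h_l$ with $h_l(M)\subset O_l$. By the previous paragraph, there is a non-empty clopen set $O$ on which all the maps $g_ih_l$ are injective. Fix $x\in O$ and let $Q=\{h_1(x),\dots,h_L(x)\}$. Then $|Q|=L$ and each $g_i$ is injective on $Q$.

By Lemma~\ref{l:adm}(2), each point of the finite set $Y=\bigcup_ig_i(Q)$ is sent to $x$ by some admissible map. Gluing these maps along a clopen partition that separates the points of $Y$, we obtain an admissible map $t$ with $t(Y)=\{x\}$. If $Q=Q_1\cup\dots\cup Q_k$, then $|g_i(Q_i)|=|Q_i|>N$ for some $i$, and $g_i(Q_i)\subset t^{-1}(x)$.
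\end{proof}

In the next lemma it is essential that the number of colours depends only on $k$.

\begin{lemma}\label{l:col}
For any admissible maps $g_1,\dots,g_k$ there are an admissible map $t$ and a continuous map $\chi:M\to\IZ_2^{2k}$ with the following property: whenever $M=M_1\cup\dots\cup M_k$, there are $i\le k$ and $x,y\in g_i(M_i)$ such that $t(x)=t(y)$ and $\chi(x)\ne\chi(y)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:fibres} with $N=2k^2$ to get $t$ and $Q$, and put $Y=\bigcup_ig_i(Q)$. Assume that no $\chi$ works for this $t$. Each function $\chi:Y\to\IZ_2^{2k}$ extends continuously to $M$. So for each such function we can fix a cover $Q=Q_1^\chi\cup\dots\cup Q_k^\chi$ such that $\chi$ is constant on the intersection of any set $g_i(Q_i^\chi)$ with any fibre of $t$.

Now choose $\chi:Y\to\IZ_2^{2k}$ uniformly at random. Let $Q_i$ consist of the points of $Q$ that belong to $Q_i^\chi$ with probability at least $1/k$. The sets $Q_i$ cover $Q$. Hence for some $i$ there is a set $D\subset g_i(Q_i)$ of size $m>2k^2$ contained in one fibre of $t$.

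The random variable $\nu=|D\cap g_i(Q_i^\chi)|$ has expectation $\IE\nu\ge m/k$. Since $\chi$ is constant on $D\cap g_i(Q_i^\chi)$, the number $\nu^2$ does not exceed the number of pairs $(x,y)\in D^2$ with $\chi(x)=\chi(y)$. As $4^k\ge2k^2$, we get
$$\frac{m^2}{k^2}\le(\IE\nu)^2\le\IE(\nu^2)\le m+\frac{m^2}{4^k}\le m+\frac{m^2}{2k^2}.$$
This gives $m\le 2k^2$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:ZFC}}\label{s:ZFC}

Let $S$ be a countable semigroup such that $B(S)$ is not atomic. By Lemmas~\ref{l:open} and \ref{l:uniform}, the space $M=M(S)$ has no isolated points and $B(S)$ has uniform density.

\begin{lemma}\label{l:family}
There are continuous functions $\varphi_\xi:M\to\IZ_2$, $\xi\in2^\w$, such that for every non-empty open set $W\subset M$ the set $\{\xi\in 2^\w:\varphi_\xi\mbox{ is constant on }W\}$ is finite.
\end{lemma}

\begin{proof}
Let $(F_n;D_{n,1},\dots,D_{n,2|F_n|})$, $n\in\w$, enumerate all tuples that consist of a non-empty finite set $F\subset S$ and $2|F|$ pairwise disjoint clopen subsets of $2^\w$.

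By induction we define admissible maps $t_n$ and continuous maps $\chi_n:M\to\IZ_2^{2|F_n|}$, starting with $t_0=\id$. Suppose that $t_m$, $m\le n$, and $\chi_m$, $m<n$, are defined. Choose a non-empty clopen set $O_n$ on which the finitely many locally constant maps $\chi_mt_ms$, where $m<n$ and $s\in F_n$, are constant. Choose an admissible map $h_n$ with $h_n(M)\subset O_n$. Apply Lemma~\ref{l:col} to the family $(t_nsh_n)_{s\in F_n}$ to get maps $t$ and $\chi$, and put $t_{n+1}=tt_n$ and $\chi_n=\chi$.

For $\xi\in2^\w$ let $\chi_{n,\xi}:M\to\IZ_2$ be the $l$-th coordinate of $\chi_n$ if $\xi\in D_{n,l}$, and the zero function if there is no such $l$. Put
$$\varphi_{n,\xi}=\sum_{m<n}\chi_{m,\xi}\circ t_m,$$
and let $\psi_\xi$ be the pointwise limit of the sequence $(\varphi_{n,\xi})_{n\in\w}$ along a free ultrafilter on $\w$. Identifying subsets of $M$ with their characteristic functions, we regard $\Phi$ as an additive operator that turns arbitrary functions $M\to\IZ_2$ into continuous ones. Define $\varphi_\xi=\Phi(\psi_\xi)$.

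For $m\ge n$ the map $t_m$ is constant on the fibres of $t_n$. Hence so is the function $\psi_\xi-\varphi_{n,\xi}$. Since $\Phi(\varphi_{n,\xi})=\varphi_{n,\xi}$, Lemma~\ref{l:adm}(3) shows that for all $n$ and $\xi$
\begin{equation}\label{eq:tail}
\varphi_\xi-\varphi_{n,\xi}\mbox{ is constant on the fibres of }t_n.
\end{equation}

Given a non-empty open set $W$, find a finite set $F\subset S$ with $M=\bigcup_{s\in F}s^{-1}(W)$. Take any distinct points $\xi_1,\dots,\xi_{2|F|}\in2^\w$. It suffices to show that some $\varphi_{\xi_l}$ is not constant on $W$.

Choose $n$ such that $F_n=F$ and $\xi_l\in D_{n,l}$ for all $l$. The sets $(sh_n)^{-1}(W)$, $s\in F$, cover $M$. By the choice of $t_{n+1}$ and $\chi_n$, there are $s\in F$ and points $x,y\in W\cap s(O_n)$ such that
$$t_{n+1}(x)=t_{n+1}(y)\quad\mbox{and}\quad\chi_n(t_n(x))\ne\chi_n(t_n(y)).$$
Let the last two vectors differ in the $l$-th coordinate, and put $\xi=\xi_l$. By the choice of $O_n$, the function $\varphi_{n,\xi}$ is constant on $s(O_n)$. Therefore $\varphi_{n+1,\xi}(x)\ne\varphi_{n+1,\xi}(y)$. Applying \eqref{eq:tail} to $n+1$, we conclude that $\varphi_\xi(x)\ne\varphi_\xi(y)$.
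\end{proof}

Now we prove the three statements of Theorem~\ref{t:ZFC}.
\smallskip

1. Let $\mathcal P$ be a $\pi$-base of $M$. Each function $\varphi_\xi$ is constant on some member of $\mathcal P$, and each member serves only finitely many $\xi$. Hence $|\mathcal P|\ge\cc$. Since $|B(S)|\le\cc$, the uniform density of $B(S)$ equals $\cc$.
\smallskip

2. Assume that $S$ is left cancellative. With (1) at hand, we can argue as in the case of groups \cite{BB}, \cite{Ba}. Let $\mathcal C$ be the closed unbounded set of all countably infinite subalgebras of $B(S)$ that are closed under the operations $b\mapsto s^{-1}(b)$ and $b\mapsto s(b)$, $s\in S$. The Stone space of any $A\in\mathcal C$ is an equivariant image of $M$ on which $S$ acts by open maps. So $A$ is regular by Lemma~\ref{l:factor}.

If $A,A'\in\mathcal C$, then each element of $\langle A\cup A'\rangle$ is a finite union of sets $a\cap a'$ with $a\in A$ and $a'\in A'$. The maps $s\in S$ are injective on $M$, so both images and preimages under them preserve finite unions and intersections. Thus $\langle A\cup A'\rangle\in\mathcal C$, and $B(S)\cong\IC_\cc$ by Theorem~\ref{t:BJZ}(1).
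\smallskip

3. Let $\Sigma$ be a countable free semigroup with a homomorphism onto $S$. Then $M$ is a minimal $\Sigma$-flow on which $\Sigma$ acts by open maps. By Lemma~\ref{l:factor}, an equivariant surjection $M(\Sigma)\to M$ is skeletal. So $B(S)$ embeds into $B(\Sigma)$ as a complete subalgebra. A skeletal map sends isolated points to isolated points, so $B(\Sigma)$ is atomless. Since $\Sigma$ is left cancellative, $B(\Sigma)\cong\IC_\cc$ by (2).

\section{A minimal action of a locally finite group}\label{s:H}

From now on $U$ denotes the group of finitely supported functions $u:\w\to\IZ_2$, and $(u_i)_{i\in\w}$ is its standard basis. The letter $\varepsilon$ ranges over $\IZ_2$.

\begin{lemma}\label{l:H}
There are a countable locally finite group $H\supset U$ acting minimally on a Cantor set $X$, and non-empty clopen sets $V,P_i^0,P_i^1\subset X$, $i\in\w$, such that
\begin{itemize}
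\item[(P1)] $u(P_i^\varepsilon)=P_i^{\varepsilon+u(i)}$ for all $u\in U$, $i\in\w$ and $\varepsilon\in\IZ_2$;
\item[(P2)] $V\cap P_i^1=\emptyset$ for all $i\in\w$;
\item[(P3)] each non-empty open subset of $X$ meets $P_i^0$ for all but finitely many $i$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct finite sets $L_n\supset\{0,1,*\}$ and put
$$\Omega_n=\{o,v\}\times L_0\times\dots\times L_{n-1},\qquad O_n=\{o\}\times\{0,1,*\}^n\subset\Omega_n,$$
where $o,v$ are two distinct symbols. Along with $L_i$ we define an involution $u_i$ of $\Omega_{i+1}$ and a function $\lambda_i:\Omega_{i+1}\to\{0,1,*\}$. We regard them as defined on all longer products: $u_i$ leaves the additional coordinates unchanged and $\lambda_i$ ignores them. The following conditions will hold on $\Omega_n$ for all $i,j<n$:
\begin{itemize}
\item[(a)] $u_iu_j=u_ju_i$, and $\lambda_ju_i=\lambda_j$ if $i\ne j$;
\item[(b)] $u_i$ interchanges $\lambda_i^{-1}(0)$ with $\lambda_i^{-1}(1)$ and fixes every point of $\lambda_i^{-1}(*)$;
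\item[(c)] $u_i(O_n)=O_n$, and $\lambda_i(o,l_0,\dots,l_{n-1})=l_i$ on $O_n$.
\end{itemize}

For $n=0$ there is nothing to check. Assume that (a)--(c) hold for $n$. Let $[x]$ denote the orbit of $x\in\Omega_n$ under the group generated by $u_0,\dots,u_{n-1}$, and define
$$\rho:\Omega_n\to O_n,\quad\rho(x)=(o,\lambda_0(x),\dots,\lambda_{n-1}(x)).$$
By (a)--(c), we have $\lambda_i\rho=\lambda_i$ and $\rho u_i=u_i\rho$ for $i<n$. Moreover, $\rho$ is injective on each orbit. Indeed, if $u$ is a product of distinct involutions $u_i$ and $\rho(ux)=\rho(x)$, then $\lambda_i(x)=*$ for each factor $u_i$, so $ux=x$ by (b).

Let $L_n$ be the disjoint union of $\{0,1,*\}$ and $\{[x]:x\in\Omega_n\setminus O_n\}$. Define a map $\theta:\Omega_n\to O_n\times(L_n\setminus\{0,*\})$ by
$$\theta(x)=\begin{cases}(x,1)&\mbox{if $x\in O_n$},\\ (\rho(x),[x])&\mbox{if $x\notin O_n$}.\end{cases}$$
This map is injective, and $\lambda_i\theta=\lambda_i$ and $\theta u_i=u_i\theta$ for $i<n$. Let $u_n$ interchange $(x,0)$ with $\theta(x)$ for every $x\in\Omega_n$ and fix the other points of $\Omega_{n+1}$. Let $\lambda_n$ be $0$ on $\Omega_n\times\{0\}$, $1$ on $\theta(\Omega_n)$, and $*$ elsewhere. The properties of $\theta$ give (a) and (b) for $n+1$. Condition (c) holds because $\theta(x)=(x,1)$ on $O_n$. This completes the induction.

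Put $X=\{o,v\}\times\prod_{n\in\w}L_n$. Let $H$ be the increasing union of the symmetric groups of the sets $\Omega_n$, acting on the initial coordinates of $X$. This group is countable and locally finite, and it acts minimally. By (a)--(c), the involutions $u_i$ generate a copy of $U$ in $H$. Finally, let $V=\{v\}\times\prod_{n\in\w}L_n$ and $P_i^\varepsilon=\lambda_i^{-1}(\varepsilon)\subset X$. Condition (P1) follows from (a) and (b). All points of $P_i^1$ begin with $o$, which gives (P2). The set $P_i^0$ consists of all points whose $L_i$-coordinate is $0$, which gives (P3).
\end{proof}

\section{Fixed-point algebras and semigroups of cosets}\label{s:R}

In this section we construct a countable monoid $R\supset U$ and show that the $U$-invariant elements of $B(R)$ form the algebra of another countable semigroup.

Let $H$ and $X$ be as in Lemma~\ref{l:H}. Let $\Delta=2^\w$, and let $C(\Delta,H)$ be the group of locally constant functions $\Delta\to H$. The group $K=U\times C(\Delta,H)$ is countable and locally finite. It acts on the compactum $Z=\IZ_2^\w\times X^\Delta$ by
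$$(u,f)\big(\tau,(x_\alpha)_{\alpha\in\Delta}\big)=\big(\tau+u,(f(\alpha)x_\alpha)_{\alpha\in\Delta}\big).$$
Here $X^\Delta$ is the full Tychonoff product. The action is minimal because a locally constant function can take prescribed values at finitely many points.

The direct sum $\Gamma=\bigoplus_{n\in\w}K$ is countable and locally finite, and it acts minimally on $Z^\w$ coordinatewise. Let $\sigma:Z^\w\to Z^\w$ and $\partial:\Gamma\to\Gamma$ be the shifts that delete the zeroth coordinate. Then $\partial$ is a surjective endomorphism and $\sigma\gamma=\partial(\gamma)\sigma$ for $\gamma\in\Gamma$. Thus
$$R=\{\gamma\sigma^n:\gamma\in\Gamma,\ n\in\w\}$$
is a countable monoid acting minimally on $Z^\w$ by open maps. We have $\sigma\Gamma=\Gamma\sigma$ and $\sigma R=R\sigma$. Identify $u\in U$ with the element of $\Gamma$ whose zeroth coordinate is $(u,\bar u)$, where $\bar u$ is the constant function with value $u$, and whose other coordinates are trivial. Then
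\begin{equation}\label{eq:kill}
\sigma u=\sigma\quad\mbox{for all }u\in U.
\end{equation}

Put $M=M(R)\subset\beta R$ and $B=B(R)$, and fix a continuous equivariant surjection $\pi:M\to Z^\w$. It is skeletal by Lemma~\ref{l:factor}. A subalgebra of $B$ will be called {\em invariant} if it is closed under taking preimages by elements of $R$. The subalgebra generated by two invariant subalgebras is invariant. Each infinite set $E\subset B$ lies in a smallest invariant subalgebra, which has size $|E|$.

For $\alpha\in\Delta$ let $\pi_\alpha:M\to X^\w$ be the composition of $\pi$ with the projection that keeps the coordinate $x_\alpha$ in each copy of $Z$. The algebra
$$B_\alpha=\{\pi_\alpha^{-1}(W):W\in\Clop(X^\w)\}$$
is countable and invariant.

\begin{lemma}\label{l:regular}
Every invariant subalgebra of $B$ is regular, and $B\cong\IC_\cc$.
\end{lemma}

\begin{proof}
The Stone space $Y$ of an invariant subalgebra is a minimal $R$-flow. By Lemma~\ref{l:factor}, for the first assertion it suffices to check that $\sigma:Y\to Y$ is skeletal. This map is surjective, since $\sigma R=R\sigma$ implies that $\sigma(Y)$ is a subflow.

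Assume that $\sigma^{-1}(N)$ has non-empty interior for some closed nowhere dense set $N\subset Y$. Then $Y$ is covered by finitely many sets of the form
$$(\gamma\sigma^n)^{-1}(\sigma^{-1}(N))=\sigma^{-(n+1)}\big(\partial(\gamma)^{-1}N\big).$$
Hence $Y=\bigcup_{k=1}^m\sigma^{-k}(N_k)$ for some closed nowhere dense sets $N_k$. Take such a representation with the least possible $m$; clearly $m\ge1$. The surjectivity of $\sigma$ gives $Y=N_1\cup\bigcup_{k=1}^{m-1}\sigma^{-k}(N_{k+1})$. The set $N_1$ can be omitted here, since it is nowhere dense and the other sets are closed. This contradicts the choice of $m$.

Since $\pi$ is skeletal and $Z^\w$ has no isolated points, $B$ is atomless. By Theorem~\ref{t:ZFC}(1), it has uniform density $\cc$. It remains to apply Theorem~\ref{t:BJZ}(1) to the family of countably infinite invariant subalgebras.
\end{proof}

\begin{lemma}\label{l:indep}
An infinite subalgebra $A\subset B$ is independent of $B_\alpha$ for all but at most $|A|$ indices $\alpha\in\Delta$.
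\end{lemma}

\begin{proof}
For $a\in A^+$ the image $\pi(a)$ contains a non-empty basic open subset of $Z^\w$. This subset restricts the coordinates $x_\alpha$ for only finitely many $\alpha\in\Delta$. For every other $\alpha$ we have $\pi_\alpha(a)=X^\w$, so $a$ meets all elements of $B_\alpha^+$.
\end{proof}

The next lemma is an instance of Poincar\'e recurrence.

\begin{lemma}\label{l:rec}
For each $a\in B^+$ there are infinitely many $u\in U$ such that $u(a)$ meets $a$.
\end{lemma}

\begin{proof}
Let $M_0\subset M$ be a minimal $\Gamma$-subflow. Since $\sigma\Gamma=\Gamma\sigma$, every set $\sigma^n(M_0)$ is a minimal $\Gamma$-subflow too. The union of these sets contains an $R$-orbit, so one of them meets $a$. The locally finite group $\Gamma$ is amenable, so that set carries a $\Gamma$-invariant probability measure $\mu$. Finitely many translates of $a$ cover it, whence $\mu(a)>0$.

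If only finitely many of the elements $u\in U$ satisfied $u(a)\cap a\neq\emptyset$, we could choose inductively an infinite sequence of pairwise disjoint $U$-translates of $a$. This is impossible, as they all have measure $\mu(a)$.
\end{proof}

For a subgroup $G\subset U$ put
$$B^G=\{b\in B:u(b)=b\mbox{ for all }u\in G\}.$$
This is a complete subalgebra of $B$, because $G$ acts on $B$ by automorphisms. Given a non-empty finite family $\G$ of subgroups of $U$, let $S(\G)$ be the disjoint union of the sets of cosets $\{Gx:x\in R\}$, $G\in\G$, with the operation
$$(Gx)\cdot(G'y)=Gx\sigma y.$$
By \eqref{eq:kill} this operation is well defined. It is associative, since both bracketings of $(Gx)(G'y)(G''z)$ give $Gx\sigma y\sigma z$. So $S(\G)$ is a countable semigroup.

\begin{lemma}\label{l:cosets}
$B(S(\G))\cong\prod_{G\in\G}B^G$.
\end{lemma}

\begin{proof}
Write $S=S(\G)$. Let $q_G:\beta R\to\beta S$ and $j:\beta S\to\beta R$ be the continuous extensions of the maps $x\mapsto Gx$ and $G'y\mapsto\sigma y$. The identities
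$$(Gx)\cdot p=q_G(x\,j(p)),\qquad j(q_G(z))=\sigma z,\qquad q_G(uz)=q_G(z)$$
hold for $x\in R$, $u\in G$, $p\in S$ and $z\in R$. By continuity they hold for all $p\in\beta S$ and $z\in\beta R$. Hence for $z\in M$ and $G'\in\G$ the $S$-orbit of $q_{G'}(z)$ equals $\bigcup_{G\in\G}q_G(R\sigma z)$. This is a dense subset of $\bigcup_{G\in\G}q_G(M)$. Thus the latter set is a minimal subflow of $\beta S$, and $M(S)$ is the topological sum of the pairwise disjoint compacta $q_G(M)$.

Taking preimages under $q_G|M$ embeds $\Clop(q_G(M))$ into $B$. By the third identity, the range of this embedding lies in $B^G$. Conversely, let $b\in B^G$, and let $e\in M$ be an idempotent. The set $E=\{x\in R:xe\in b\}$ is a union of cosets $Gx$. So its closure in $\beta R$ is the preimage under $q_G$ of the clopen set $\cl_{\beta S}q_G(E)$. By Lemma~\ref{l:Phi}, the closure of $E$ meets $M$ exactly in $b$. Therefore $\Clop(q_G(M))\cong B^G$.
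\end{proof}

\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

We keep the notation of Section~\ref{s:R}. Put $C=B^U$, $S_1=S(\{U\})$ and $S_2=S(\{U,\mathbf 1\})$, where $\mathbf 1$ is the trivial subgroup. By Lemmas~\ref{l:cosets} and \ref{l:regular},
$$B(S_1)\cong C\quad\mbox{and}\quad B(S_2)\cong C\times B\cong C\times\IC_\cc.$$

The algebra $C$ is atomless. Indeed, for $c\in C^+$ the clopen set $\sigma(c)$ splits into two disjoint elements $b,b'\in B^+$. The disjoint sets $\sigma^{-1}(b)$ and $\sigma^{-1}(b')$ belong to $C$ by \eqref{eq:kill}, and both meet $c$.

It remains to show that $C$ is not Cohen if $\cc>\aleph_1$. For a point $z\in M$ let $(\tau,(x_\alpha)_{\alpha\in\Delta})\in Z$ be the zeroth coordinate of $\pi(z)$. Define clopen subsets of $M$ by
$$T_i^\varepsilon=\{z:\tau(i)=\varepsilon\},\qquad P^\varepsilon_{\alpha,i}=\{z:x_\alpha\in P_i^\varepsilon\},\qquad V_\alpha=\{z:x_\alpha\in V\}.$$
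The last two sets belong to $B_\alpha$. By (P3), each element of $B_\alpha^+$ meets $P^0_{\alpha,i}$ for all but finitely many $i$. An element $u\in U$ adds $u(i)$ to the upper index of both $T_i^\varepsilon$ and $P^\varepsilon_{\alpha,i}$. Consequently, the elements
$$Y^\varepsilon_{\alpha,i}=\big(T_i^\varepsilon\wedge P^0_{\alpha,i}\big)\vee\big(T_i^{\varepsilon+1}\wedge P^1_{\alpha,i}\big)$$
belong to $C$. By (P2),
\begin{equation}\label{eq:V}
V_\alpha\wedge Y^\varepsilon_{\alpha,i}\le T_i^\varepsilon.
\end{equation}
One can read $Y^\varepsilon_{\alpha,i}$ as the statement that a partial function $y_\alpha$ from $\w$ to $\IZ_2$ takes the value $\varepsilon$ at $i$. On $V_\alpha$ this function is a restriction of $\tau$. The group $U$ preserves all the functions $y_\alpha$ but changes $\tau$.

Assume now that $\cc>\aleph_1$ and that $C$ is the completion of a free subalgebra with free generators $c_\xi$, $\xi\in\kappa$. For $I\subset\kappa$ let $C_I$ be the complete subalgebra of $C$ generated by $\{c_\xi:\xi\in I\}$. A {\em monomial over $I$} is a non-zero finite meet of these generators and their complements; the empty meet $1$ is allowed. The monomials over $I$ are dense in $C_I$. By the countable chain condition, for every $\alpha\in\Delta$ there is a countable set $I_\alpha\subset\kappa$ such that $C_{I_\alpha}$ contains all the elements $Y^\varepsilon_{\alpha,i}$.

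Fix a set $\Lambda\subset\Delta$ of size $\aleph_1$ and put $I=\bigcup_{\alpha\in\Lambda}I_\alpha$. Let $A\subset B$ be an invariant subalgebra of size $\aleph_1$ that contains all $T_i^\varepsilon$, all $c_\xi$ with $\xi\in I$, and all $B_\alpha$ with $\alpha\in\Lambda$. Since $|\Delta|=\cc>\aleph_1$, Lemma~\ref{l:indep} yields $\delta\in\Delta$ such that $A$ and $B_\delta$ are independent.

\begin{claim}\label{c:1}
For every $\alpha\in\Lambda$ there are monomials $p_\alpha$ over $I$ and $q_\alpha$ over $I_\delta$ such that $p_\alpha\wedge q_\alpha\ne0$ and
$$p_\alpha\wedge q_\alpha\wedge Y^{\varepsilon+1}_{\alpha,i}\wedge Y^\varepsilon_{\delta,i}=0\quad\mbox{for all $i\in\w$ and $\varepsilon\in\IZ_2$}.$$
\end{claim}

\begin{proof}
Let $d$ be the supremum in $B$ of the elements $Y^{\varepsilon+1}_{\alpha,i}\wedge Y^\varepsilon_{\delta,i}$ over all $i$ and $\varepsilon$. Since $C$ is a complete subalgebra of $B$, we have $d\in C_{I\cup I_\delta}$. The element $V_\alpha\wedge V_\delta$ is non-zero by independence and is disjoint from $d$ by \eqref{eq:V}. So $d\ne1$, and some monomial over $I\cup I_\delta$ is disjoint from $d$. Write it as $p_\alpha\wedge q_\alpha$.
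\end{proof}

\begin{claim}\label{c:2}
There are a monomial $q$, elements $a\in A^+$ and $w\in B_\delta^+$, and an uncountable set $\Lambda'\subset\Lambda$ such that
\begin{enumerate}
\item $a\wedge w$ is a reduction of $q$ to $\langle A\cup B_\delta\rangle$;
\item $q_\alpha=q$ and $a\wedge p_\alpha\ne0$ for all $\alpha\in\Lambda'$.
\end{enumerate}
\end{claim}

\begin{proof}
The algebra $\langle A\cup B_\delta\rangle$ is regular in $B$ by Lemma~\ref{l:regular}. The {\em rectangles} $a\wedge w$, where $a\in A^+$ and $w\in B_\delta^+$, are dense in it. For each monomial $q$ over $I_\delta$ choose a maximal disjoint family $\mathcal D_q$ of rectangles that are reductions of $q$ to this algebra. There are countably many such monomials, and each $\mathcal D_q$ is countable.

For $\alpha\in\Lambda$ some rectangle is a reduction of $p_\alpha\wedge q_\alpha$. It lies below $p_\alpha$, because $p_\alpha\in A$. It is also a reduction of $q_\alpha$, so it meets a member of $\mathcal D_{q_\alpha}$. Thus $p_\alpha$ meets a member of $\mathcal D_{q_\alpha}$. For uncountably many $\alpha$, both $q_\alpha$ and this member are the same.
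\end{proof}

Let $A_0\subset A$ be a countable invariant subalgebra containing $a$ and all $T_i^\varepsilon$. By Lemma~\ref{l:indep}, there is $\alpha\in\Lambda'$ such that $A_0$ and $B_\alpha$ are independent. By Lemma~\ref{l:regular}, the non-zero element $a\wedge p_\alpha$ has a reduction to $\langle A_0\cup B_\alpha\rangle$ of the form $a'\wedge w'$ with $a'\in A_0^+$ and $w'\in B_\alpha^+$. This reduction lies below $a$, so we may assume that $a'\le a$.

Choose $n\in\w$ such that $w$ meets $P^0_{\delta,i}$ and $w'$ meets $P^0_{\alpha,i}$ for all $i\ge n$. Only finitely many elements of $U$ are supported below $n$. So by Lemma~\ref{l:rec} there are $u\in U$ and $i\ge n$ such that $u(i)=1$ and $u(a')$ meets $a'$. Choose $\varepsilon$ for which the element
$$a''=a'\wedge u(a')\wedge T_i^\varepsilon\in A_0$$
is non-zero.

The automorphism $u$ of $B$ fixes $p_\alpha\in C$ and maps each of the algebras $A_0$ and $B_\alpha$ onto itself. Hence $u(a')\wedge u(w')$ is a reduction of $p_\alpha$ to $\langle A_0\cup B_\alpha\rangle$. Since $u(i)=1$, we have
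$$u(w')\wedge P^1_{\alpha,i}=u(w'\wedge P^0_{\alpha,i})\ne0.$$
By the independence of $A_0$ and $B_\alpha$, the element $a''\wedge u(w')\wedge P^1_{\alpha,i}$ is non-zero. It belongs to $\langle A_0\cup B_\alpha\rangle$ and lies below $u(a')\wedge u(w')$, so it meets $p_\alpha$. It follows that
$$b=p_\alpha\wedge a''\wedge P^1_{\alpha,i}$$
is a non-zero element of $A$, and $b\le a$.

By the independence of $A$ and $B_\delta$, the element $b\wedge w\wedge P^0_{\delta,i}$ is non-zero. It belongs to $\langle A\cup B_\delta\rangle$ and lies below $a\wedge w$. By Claim~\ref{c:2}, it meets $q=q_\alpha$. Therefore
$$0\ne p_\alpha\wedge q_\alpha\wedge T_i^\varepsilon\wedge P^1_{\alpha,i}\wedge P^0_{\delta,i}\le p_\alpha\wedge q_\alpha\wedge Y^{\varepsilon+1}_{\alpha,i}\wedge Y^\varepsilon_{\delta,i}.$$
This contradicts Claim~\ref{c:1} and completes the proof.

\section{Proof of Theorem~\ref{t:CH}}\label{s:CH}

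$(1)\Rightarrow(2)$ Let $S$ be a countable semigroup. If the complete algebra $B(S)$ is atomic, then it is the power set of its countable set of atoms. In this case $M(S)$ is finite or homeomorphic to $\beta\w$. Otherwise, by Theorem~\ref{t:ZFC} and CH, $B(S)$ is a complete subalgebra of a Cohen algebra and has uniform density $\aleph_1$. By Theorem~\ref{t:BJZ}(2), $B(S)\cong\IC_{\aleph_1}=\IC_\cc$, so $M(S)$ is homeomorphic to the absolute of $2^\cc$.
\smallskip

The implication $(2)\Rightarrow(3)$ is clear. The implication $(3)\Rightarrow(4)$ holds because atomic algebras are weakly homogeneous and $\IC_\kappa|b\cong\IC_\kappa$ for all non-zero $b\in\IC_\kappa$.
\smallskip

$(4)\Rightarrow(1)$ Let $S_1$ and $S_2$ be the semigroups from Theorem~\ref{t:ex}. By (4), the algebra $B(S_2)\cong B(S_1)\times\IC_\cc$ is weakly homogeneous. So the elements $c$ with $B(S_1)|c\cong\IC_\cc$ are dense in $B(S_1)$. A maximal disjoint family of such elements is countable, and hence $B(S_1)\cong(\IC_\cc)^n$ for some $1\le n\le\w$. A partition of the unit of $\IC_\cc$ into $n$ non-zero pieces shows that $(\IC_\cc)^n\cong\IC_\cc$. Thus $B(S_1)$ is Cohen, and $\cc=\aleph_1$ by Theorem~\ref{t:ex}.

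\section{Further Examples and Open Problems}\label{s:op}

First we note that the list in Theorem~\ref{t:CH}(2) cannot be shortened.

\begin{example}
If $S$ is a non-empty countable set with the operation $xy=x$, then $M(S)=\beta S$. If $S$ is a countably infinite group, then $M(S)$ is the absolute of $2^\cc$.
\end{example}

Indeed, in the first case the orbit of every point of $\beta S$ equals $S$. The second case is Theorem~\ref{t:groups}.

For minimal flows that need not be universal, Theorem~\ref{t:ZFC}(3) admits a converse. This contrasts with minimal actions of countable groups, which produce only Cohen algebras and finite algebras \cite{BB}.

\begin{proposition}\label{p:char}
An extremally disconnected compactum $Y\neq\emptyset$ without isolated points admits a minimal action of a countable semigroup by open maps if and only if $\Clop(Y)$ has uniform density and is isomorphic to a complete subalgebra of $\IC_\cc$.
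\end{proposition}

\begin{proof}
The ``only if'' part follows from Lemma~\ref{l:uniform} and the proof of Theorem~\ref{t:ZFC}(3), with $Y$ in place of $M$.

Conversely, let $\Clop(Y)$ be a complete subalgebra of $\IC_\cc$ of uniform density $\kappa$. Then $\aleph_0\le\kappa\le\cc$. A dense subset of size $\kappa$ depends on at most $\kappa$ free generators, so $\Clop(Y)$ embeds completely into $\IC_\kappa$. By Theorem~\ref{t:BJZ}(3), $\IC_\kappa$ also embeds completely into $\Clop(Y)$. By Stone duality we get open continuous surjections $f:E\to Y$ and $h:Y\to E$, where $E$ is the absolute of $\IZ_2^\kappa$.

Since $\kappa\le\cc$, the group $\IZ_2^\kappa$ has a countable dense subgroup $G$. It acts minimally on $\IZ_2^\kappa$ by translations, and hence it acts minimally on $E$. The maps $fgh$, $g\in G$, generate a countable semigroup of open self-maps of $Y$. The orbit of any point $y$ contains the dense set $f(Gh(y))$.
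\end{proof}

By Theorems~\ref{t:ZFC} and \ref{t:BJZ}(3), the atomless algebras $B(S)$ of any two countable semigroups embed completely into each other. Under CH they are all isomorphic. If CH fails, Proposition~\ref{p:char} leads to the following question.

\begin{problem}
Assume that $\cc>\aleph_1$. Which complete subalgebras of $\IC_\cc$ are isomorphic to $B(S)$ for a countable semigroup $S$? How many isomorphism types occur?
\end{problem}

The semigroups $S_1$ and $S_2$ are not finitely generated, because none of the infinitely many cosets $U\gamma$, $\gamma\in\Gamma$, is a product of two elements.

\begin{problem}
Is $B(S)$ atomic or Cohen for every finitely generated semigroup $S$?
\end{problem}

Finally, Theorem~\ref{t:CH} does not decide what happens for uncountable semigroups under CH.

\begin{problem}
Is there, in ZFC, a semigroup $S$ such that $B(S)$ is not weakly homogeneous?
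\end{problem}

\end{document}
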